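\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Trichotomy in the full cross-diffusion limit]
{A trichotomy in the full cross-diffusion limit of the stationary SKT model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the limits of positive steady-states of the Shigesada-Kawasaki-Teramoto competition model with Dirichlet boundary conditions as both cross-diffusion coefficients $\alpha,\beta$ tend to infinity. Inoue, Kuto and Sato obtained a dichotomy between small coexistence and complete segregation, assuming equal diffusion, cross-diffusion and growth rates and a nonresonance condition. We remove all of these assumptions. In general there is exactly one more scenario, {\it small segregation}, whose profile solves the Fu\v{c}\'{\i}k problem. A nondegenerate profile occurs, with amplitude of order $\min\{\alpha,\beta\}^{-1/2}$, if an explicit integral is positive, and does not occur if it is negative. When the species have the same ratio of growth rate to linear diffusion rate, the dichotomy holds even at resonance. For constant coefficients, it holds in every domain of $\R^N$ if and only if these ratios agree or $N=1$.
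\end{abstract}

\keywords{cross-diffusion, competition model, limiting systems, resonance, Fu\v{c}\'{\i}k spectrum, exact multiplicity}
\maketitle

\section{Introduction}
The subject of this paper is the competition system
\begin{equation}\label{para}
\begin{cases}
u_t=\Delta[(d_1+\alpha v)u]+u(a_1(x)-b_1u-c_1v),\\
v_t=\Delta[(d_2+\beta u)v]+v(a_2(x)-b_2u-c_2v)
\end{cases}
\end{equation}
in a bounded smooth domain $\Omega\subset\R^N$. Here $u$ and $v$ are the densities of two species, the growth rates $a_i\in L^\infty(\Omega)$ are nonnegative, and the other coefficients are positive constants. The cross-diffusion coefficients $\alpha$ and $\beta$ measure how strongly each species avoids its competitor. The system was introduced by Shigesada, Kawasaki and Teramoto \cite{SKT} to explain spatial segregation, and is known as the SKT model. We study its steady-states in a habitat with hostile surroundings. After dividing the $i$-th equation by $d_i$, setting $m_i=a_i/d_i$ and renaming the constants, the problem reads
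\begin{equation}\label{SKT}
\begin{cases}
\Delta[(1+\alpha v)u]+u(m_1(x)-b_1u-c_1v)=0&\text{in }\Omega,\\
\Delta[(1+\beta u)v]+v(m_2(x)-b_2u-c_2v)=0&\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
A solution is called positive if $u>0$ and $v>0$ in $\Omega$.

The analysis of steady-states through limiting systems goes back to Lou and Ni \cite{LN}, who let one cross-diffusion coefficient tend to infinity in the Neumann problem. Kuto and Yamada \cite{KY} studied this unilateral limit for the Dirichlet problem. The full cross-diffusion limit, in which both coefficients diverge, was treated by Kuto \cite{Ku1,Ku2} for the Neumann problem.

The work closest to ours is that of Inoue, Kuto and Sato \cite{IKS} on the full limit of \eqref{SKT}. They assume
\begin{equation}\label{IKSass}
\alpha=\beta,\qquad m_1=m_2=\lambda m,\qquad \lambda\ne\lambda_j\ \text{ for all }j,
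\end{equation}
where $\lambda_j$ are the Dirichlet eigenvalues of $-\Delta\phi=\lambda m\phi$. By \cite[Theorem 2.1]{IKS}, every sequence of positive solutions with $\alpha\to\infty$ then has a subsequence of one of two types. In {\it small coexistence}, $\alpha u$ and $\alpha v$ tend to a common positive function. In {\it complete segregation}, $(u,v)$ tends to $(w_+,w_-)$, where $w$ is a sign-changing solution of a logistic type equation and $w_\pm=\max\{\pm w,0\}$. The same paper constructs solutions of the first type, and of the second type in an interval with constant $m$. Their Morse indices were computed by Kuto and Sato \cite{KS}. We know of no classification for \eqref{SKT} in the full limit outside \eqref{IKSass}.

Our purpose is to classify the limits with no assumption of this kind, and to decide when the dichotomy is true. We show that the only further possibility is {\it small segregation}: both densities tend to zero, but more slowly than in small coexistence, and the territories separate. The table summarizes when this happens.

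\begin{center}
\medskip
\begin{tabular}{|l|l|}
\hline
Coefficients & Small segregation\\ \hline
$m_1(x)\equiv m_2(x)$, resonant or not & never occurs\\
constants $m_1\ne m_2$, $N=1$ & never occurs\\
constants $m_1\ne m_2$, $N\ge2$ & occurs in a suitable domain\\ \hline
\end{tabular}
\medskip
\end{center}

Several ideas come from earlier work. The a priori bound, the rescaling of the densities and the subtraction of the two equations are those of \cite{IKS}. Dancer and Du \cite{DD} found the Fu\v{c}\'{\i}k spectrum as the exceptional set for an analogous dichotomy, in the strong competition limit without cross-diffusion; see \cite{DG} for local uniqueness in that limit. Testing a resonant equation with an eigenfunction is the classical device of Landesman and Lazer \cite{LL}. The main new ingredient is an expansion of the resulting solvability condition (Lemma \ref{explem}). It balances the logistic loss against the contribution of the individuals living in the territory of their competitor, and it needs no regularity of the interface.

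Section 2 states the results, and Section 3 proves the trichotomy. Sections 4, 5 and 6 deal with the three scenarios in turn. Section 7 settles the case of constant coefficients, and Section 8 shows that nondegeneracy is needed in the results of Section 6.

We fix $p>\max\{N,2\}$, set $X=W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$, and write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Solutions are understood to lie in $X$, so boundary conditions are omitted from now on. We denote by $K$ the inverse of $-\Delta$, and by $\sigma_1(h)$ the least eigenvalue of $-\Delta-h$, both with Dirichlet conditions. The interior of the positive cone of $C^1_0(\Ob)=\{z\in C^1(\Ob):z|_{\partial\Omega}=0\}$ is denoted by $\cP$. Integrals are over $\Omega$ unless indicated.

\section{Main results}
Let $\alpha_n,\beta_n\to\infty$. By exchanging the species and taking a subsequence, we may and always will assume that
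\begin{equation}\label{ab}
\alpha_n\ge\beta_n\to\infty,\qquad \gamma_n:=\beta_n/\alpha_n\to\gamma\in[0,1].
\end{equation}
The value $\gamma=0$ is allowed.

\begin{thm}\label{trithm}
Any sequence $\{(u_n,v_n)\}$ of positive solutions of \eqref{SKT} with $(\alpha,\beta)=(\alpha_n,\beta_n)$ has a subsequence satisfying one of the following.
\begin{enumerate}[{\rm(i)}]
\item {\rm(Small coexistence)} $(\beta_nu_n,\alpha_nv_n)\to(U,V)$ in $X^2$, where $(U,V)$ is a positive solution of
\begin{equation}\label{LS1}
\Delta[(1+V)U]+m_1U=0,\qquad \Delta[(1+U)V]+m_2V=0.
\end{equation}
\item {\rm(Complete segregation)} $(u_n,v_n/\gamma_n)\to(w_+,w_-)$ uniformly, where $w$ is a sign-changing solution of
\begin{equation}\label{LS2}
\Delta w+w_+(m_1-b_1w_+)-w_-(m_2-\gamma c_2w_-)=0.
\end{equation}
\item {\rm(Small segregation)} There are numbers $t_n\to\infty$ with $t_n/\beta_n\to0$ such that $(\beta_nu_n,\alpha_nv_n)/t_n\to(\phi_+,\phi_-)$ uniformly, where $\phi$ is a sign-changing solution of the Fu\v{c}\'{\i}k problem
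\begin{equation}\label{LS3}
\Delta\phi+m_1\phi_+-m_2\phi_-=0.
\end{equation}
\end{enumerate}
\end{thm}

The scenarios exclude one another, since $\|u_n\|_\infty$ has a different order in each. We say that {\it the dichotomy holds} if (iii) never occurs. We say that a solution of \eqref{LS1}, \eqref{LS2} or \eqref{LS3} is {\it uniquely attained} if, for every sequence \eqref{ab} with the given $\gamma$, there are positive solutions for all large $n$ which converge to it in the sense of (i), (ii) or (iii) respectively, and any two such sequences agree for large $n$.

The second result treats equal rates. If $m_1=m_2=m$, positive solutions can exist only when $\sigma_1(m)<0$ (Lemma \ref{aprlem}). In that case $\Delta[(1+U)U]+mU=0$ has a unique positive solution $U_*$, by \cite[Theorem 2.2]{IKS}.

\begin{thm}\label{eqthm}
Suppose that $m_1=m_2=m$ and $\sigma_1(m)<0$. Set
\[
E=\Ker(-\Delta-m)\subset X,\qquad \kappa=b_1-b_2+\gamma(c_1-c_2).
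\]
\begin{enumerate}[{\rm(a)}]
\item The dichotomy holds. Every limit in {\rm(i)} satisfies $U-V\in E$ and
\begin{equation}\label{sel}
\int\{(b_1U+\gamma c_2V)(U-V)+\kappa UV\}\,\xi=0\quad\text{for all }\xi\in E.
\end{equation}
\item If $E=\{0\}$, or $m$ is constant, or $\kappa=0$, then $(U_*,U_*)$ is the only limit in {\rm(i)}, and it is uniquely attained.
\item In all cases there are positive solutions for all large $n$ such that $(\beta_nu_n,\alpha_nv_n)$ is bounded. Thus {\rm(i)} always occurs.
\end{enumerate}
\end{thm}

\begin{rem}
For constant $m$, the conclusion of \cite[Theorem 2.1]{IKS} is therefore true for every $\lambda>\lambda_1$. For nonconstant $m$ one has to allow $U\ne V$. Indeed, let $N=1$ and $\kappa\ne0$. Let $m$ be positive, continuous and strictly increasing, and scale it so that $E$ is spanned by a function $\xi$ with exactly one interior zero $x_0$. By \eqref{orth} below,
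\[
m(x_0)\int U_*^2\xi=-\int(m-m(x_0))U_*^2\xi\ne0,
\]
so $(U_*,U_*)$ violates \eqref{sel}. Hence small coexistence occurs, and always with $U\ne V$. For such weights, the convergence to a common profile stated in \cite[Theorem 2.3]{IKS} fails at $\lambda=\lambda_2$.
\end{rem}

We turn to the converse of Theorem \ref{trithm}. A solution of \eqref{LS1} or \eqref{LS2} is {\it nondegenerate} if the linearized problem has only the zero solution. For \eqref{LS2} this makes sense because a nontrivial solution vanishes only on a null set.

\begin{thm}\label{convthm}
Every nondegenerate positive solution of \eqref{LS1} and every nondegenerate sign-changing solution of \eqref{LS2} is uniquely attained.
\end{thm}

\begin{cor}\label{countcor}
Let $\Omega=(0,\ell)$, and let $m_1=m_2=\lambda$ be a constant with $(j\pi/\ell)^2<\lambda\le((j+1)\pi/\ell)^2$, $j\ge1$. If $\min\{\alpha,\beta\}$ is large, then \eqref{SKT} has exactly $2j-1$ positive solutions.
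\end{cor}

Next let $\phi$ be a sign-changing solution of \eqref{LS3}, and let $\chi_\pm$ be the indicator functions of $\{\pm\phi>0\}$. We call $\phi$ {\it nondegenerate} if the kernel of
\[
L=-\Delta-m_1\chi_+-m_2\chi_-
\]
is $\R\phi$. This is automatic when $N=1$. We define $\zeta=K(m_1\phi_+)-\phi_+$ and
\begin{equation}\label{IJ}
I(\phi)=\int(m_1-m_2)\,\zeta\,\sgn\phi,\qquad
J(\phi)=\int(b_1\phi_+^3+\gamma c_2\phi_-^3)>0.
\end{equation}

\begin{thm}\label{smallthm}
Let $\phi$ be a nondegenerate sign-changing solution of \eqref{LS3}.
\begin{enumerate}[{\rm(a)}]
\item If {\rm(iii)} holds with profile $\phi$, then $t_n^2/\beta_n\to I(\phi)/J(\phi)$. In particular, this is impossible when $I(\phi)<0$.
\item If $I(\phi)>0$, then $\phi$ is uniquely attained, and the solutions satisfy
\[
\sqrt{\beta_n}\,\Bigl(u_n,\frac{v_n}{\gamma_n}\Bigr)\to\sqrt{\frac{I(\phi)}{J(\phi)}}\,(\phi_+,\phi_-)\quad\text{uniformly in }\Ob.
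\]
\end{enumerate}
\end{thm}

The sign of $I(\phi)$ depends neither on the competition coefficients nor on $\gamma$. In the borderline case $I(\phi)=0$ with $m_1\not\equiv m_2$, part (a) gives $t_n=o(\sqrt{\beta_n})$, but we do not decide whether $\phi$ occurs. The criterion is enough for a complete answer to the question of when the dichotomy is valid for constant coefficients.

\begin{thm}\label{constthm}
Let $m_1,m_2$ be positive constants. The dichotomy holds in every bounded smooth domain of $\R^N$ if and only if $N=1$ or $m_1=m_2$. More precisely, if $N\ge2$ and $m_1\ne m_2$, there is a domain in which \eqref{LS3} has a nondegenerate sign-changing solution with $I(\phi)>0$.
\end{thm}

Finally, both the sign condition and the rate in Theorem \ref{smallthm}(a) fail without nondegeneracy. In particular, the assertion $t_n/\beta_n\to0$ in Theorem \ref{trithm} cannot be improved.

\begin{thm}\label{degthm}
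Let $\Omega$ be the unit ball of $\R^N$, $N\ge2$, and assume \eqref{ab}. There are smooth positive $m_1,m_2$ and a sign-changing solution $\phi$ of \eqref{LS3} with $I(\phi)<0$ having the following property. For every positive sequence $\rho_n\to0$, there are positive solutions for all large $n$ which satisfy {\rm(iii)} with profile $\phi$ and $t_n/\beta_n\ge\rho_n$.
\end{thm}

\section{Full cross-diffusion limit}
We shall use two standard facts about $z\in X\setminus\{0\}$ with $|\Delta z|\le C|z|$. If $z\ge0$, then $z\in\cP$ by the strong maximum principle and the Hopf lemma \cite{GT}. In any case $\{z=0\}$ is a null set, by unique continuation (see \cite{dFG}).

\subsection{A priori estimate and change of variables}
The bound in the first lemma is proved as in \cite[Lemma 3.1]{IKS}.

\begin{lem}\label{aprlem}
The positive solutions of \eqref{SKT} are bounded in $L^\infty(\Omega)^2$ independently of $\alpha$ and $\beta$. If one exists, then $\sigma_1(m_1)<0$ and $\sigma_1(m_2)<0$.
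\end{lem}

\begin{proof}
The function $z=(1+\alpha v)u$ satisfies $-\Delta z\le m_1^2/(4b_1)$, so $u\le z\le K(m_1^2)/(4b_1)$. Also $-\Delta z=hz$ with $h=(m_1-b_1u-c_1v)/(1+\alpha v)<m_1$, whence $\sigma_1(m_1)<\sigma_1(h)=0$. The argument for $v$ is the same.
\end{proof}

Throughout the paper we set $\ep_n=1/\beta_n$ and
\[
U=\beta_nu,\quad V=\alpha_nv,\quad P=(1+V)U,\quad S=(1+U)V,\quad W=U-V=P-S.
\]
Then \eqref{SKT} becomes
\begin{equation}\label{PS}
\begin{cases}
-\Delta P=U\{m_1-\ep_n(b_1U+\gamma_nc_1V)\},\\
-\Delta S=V\{m_2-\ep_n(b_2U+\gamma_nc_2V)\}.
\end{cases}
\end{equation}
The difference of these equations is
\begin{equation}\label{Weq}
-\Delta W=m_1U-m_2V-\ep_nQ,\qquad Q=b_1U^2+(\gamma_nc_1-b_2)UV-\gamma_nc_2V^2.
\end{equation}

To invert the change of variables, we define for arbitrary $(W,P)\in\R^2$ the numbers $R\ge0$, $U$ and $V$ by
\begin{equation}\label{inv}
R(1+R+|W|)=(P-W_+)_+,\qquad U=W_++R,\qquad V=W_-+R.
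\end{equation}
They depend continuously on $(W,P)$, and $R=\min\{U,V\}\le\sqrt{|P|}$. If $P$ and $S=P-W$ are nonnegative, then $(U,V)$ is the unique nonnegative pair with $P=(1+V)U$ and $S=(1+U)V$. The Jacobian of $(U,V)\mapsto(P,S)$ is $1+U+V$, so the inverse is smooth on the closed quadrant. Thus \eqref{PS} is a semilinear system for $(P,S)\in\cP^2$, and its linearizations are Fredholm operators of index zero.

\subsection{Compactness}
We also allow $\ep_n=0$ in \eqref{PS}, which will be needed in Section 4.

\begin{prop}\label{cptprop}
Suppose that $\sigma_1(m_i)<0$ for $i=1,2$. Let $(U_n,V_n)$ be positive solutions of \eqref{PS}, where $\ep_n=1/\beta_n$ or $\ep_n=0$, and set $t_n=\max\{\|U_n\|_\infty,\|V_n\|_\infty\}$. Along a subsequence, one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $(U_n,V_n)$ converges in $X^2$ to a positive solution of \eqref{LS1}.
\item $t_n\to\infty$, $\ep_nt_n\to\tau\in[0,\infty)$, and $(U_n,V_n)/t_n\to(\psi_+,\psi_-)$ uniformly, where $\psi$ is a sign-changing solution of
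\begin{equation}\label{psieq}
-\Delta\psi=\psi_+(m_1-\tau b_1\psi_+)-\psi_-(m_2-\tau\gamma c_2\psi_-).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $g_{1,n}$ and $g_{2,n}$ be the expressions in braces in \eqref{PS}. They are uniformly bounded by Lemma \ref{aprlem}, so $P_n/t_n$ and $S_n/t_n$ are bounded in $X$. We first observe that
\begin{equation}\label{pot}
\text{if }\ \frac{g_{1,n}}{1+V_n}\to h\ \text{ or }\ \frac{g_{2,n}}{1+U_n}\to h\ \text{ a.e., then }\ \sigma_1(h)=0.
\end{equation}
Indeed, in the first case $-\Delta P_n=g_{1,n}P_n/(1+V_n)$. Hence a subsequence of $P_n/\|P_n\|_\infty$ converges in $C^1(\Ob)$ to a nontrivial nonnegative solution of $-\Delta z=hz$. In the second case we use $S_n$.

Suppose that $t_n$ is bounded. Along a subsequence, $(P_n,S_n)$ converges in $C^1(\Ob)^2$, and then in $X^2$ by \eqref{PS}. So $(U_n,V_n)$ converges in $X^2$ to a nonnegative solution $(U,V)$ of \eqref{LS1}. If $V\equiv0$, then \eqref{pot} gives $\sigma_1(m_1)=0$, which is excluded. Likewise $U\not\equiv0$. The maximum principle for $P$ and $S$ yields (a).

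Otherwise we may assume $t_n\to\infty$. Along a subsequence, $W_n/t_n\to\psi$ weakly in $X$ and strongly in $C^1(\Ob)$. Since $R_n\le\sqrt{P_n}\le C\sqrt{t_n}$, we get $(U_n,V_n)/t_n\to(\psi_+,\psi_-)$ uniformly. In particular $\|\psi\|_\infty=1$ and $|\Delta\psi|\le C|\psi|$. If $\psi\ge0$, then $\psi>0$ in $\Omega$, so $U_n\to\infty$ pointwise and \eqref{pot} gives $\sigma_1(0)=0$. This is false, and $\psi\le0$ is excluded in the same way. Hence $\psi$ changes sign. Now $\ep_n\|U_n\|_\infty$ is bounded by Lemma \ref{aprlem}, and $\|U_n\|_\infty/t_n\to\|\psi_+\|_\infty>0$. So $\ep_nt_n$ is bounded, and we may assume $\ep_nt_n\to\tau$. Dividing \eqref{Weq} by $t_n$ and letting $n\to\infty$ gives \eqref{psieq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trithm}]
Proposition \ref{cptprop} applies by Lemma \ref{aprlem}. Case (a) is (i). Case (b) gives (ii) with $w=\tau\psi$ if $\tau>0$, and (iii) with $\phi=\psi$ if $\tau=0$.
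\end{proof}

The next lemma describes the function $\zeta$, which will turn out to be the limit of $U_nV_n/t_n$.

\begin{lem}\label{zetalem}
Let $\psi$ be a sign-changing solution of $-\Delta\psi=h_1\psi_+-h_2\psi_-$ with $h_i\in L^\infty(\Omega)$. Then
\[
\zeta:=K(h_1\psi_+)-\psi_+=K(h_2\psi_-)-\psi_-
\]
is weakly superharmonic in $\Omega$ and harmonic in $\{\psi\ne0\}$. Moreover $\psi_\pm+\zeta\in\cP$, and $\zeta>0$ in $\Omega$.
\end{lem}

\begin{proof}
The two expressions agree by the equation, and they show that $\zeta$ is harmonic in $\{\psi<0\}$ and $\{\psi>0\}$ respectively. Kato's inequality $-\Delta\psi_+\le h_1\psi_+$ shows that $\zeta\in H^1_0(\Omega)$ is superharmonic, hence nonnegative. Therefore $z=\psi_\pm+\zeta\in X$ is nontrivial and satisfies $|\Delta z|\le C\psi_\pm\le Cz$, so $z\in\cP$. Finally, $\zeta$ is the minimum of these two functions.
\end{proof}

\section{Small coexistence at resonance}
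In this section $m_1=m_2=m$, and $\Pi$ is the $L^2$-orthogonal projection onto $E$.

\begin{proof}[Proof of Theorem \ref{eqthm}]
(a) Equation \eqref{Weq} reads $-\Delta W-mW=-\ep_nQ$. Hence every solution satisfies
\begin{equation}\label{seln}
\int Q\,\xi=0\quad\text{for all }\xi\in E.
\end{equation}
If (iii) held, then $\phi\in E$. Taking $\xi=\phi$ and dividing by $t_n^2$, we would get $J(\phi)=0$ in the limit, which is false. In (i), subtracting the equations \eqref{LS1} gives $U-V\in E$, and \eqref{sel} is the limit of \eqref{seln}.

(b) Testing $-\Delta(U+UV)=mU$ with $\xi\in E$, we find that every solution of \eqref{LS1} satisfies
\begin{equation}\label{orth}
\int mUV\xi=0\quad\text{for all }\xi\in E.
\end{equation}
Thus $\kappa\Pi(UV)=0$ in each of the three cases. Then \eqref{sel} with $\xi=U-V$ gives $\int(b_1U+\gamma c_2V)(U-V)^2=0$, so $U=V=U_*$.

For $\ep=\ep_n>0$, the system \eqref{PS} is equivalent to
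\begin{equation}\label{desing}
\begin{cases}
-\Delta W-mW+\Pi Q+\ep(1-\Pi)Q=0,\\
-\Delta P=U\{m-\ep(b_1U+\gamma_nc_1V)\},
\end{cases}
\end{equation}
because the isomorphism $\ep\Pi+1-\Pi$ transforms the first equation into \eqref{Weq}. When $(\ep,\gamma_n)$ is replaced by $(0,\gamma)$, the pair $(U_*,U_*)$ solves \eqref{desing}. Let $(\dot U,\dot V)$ lie in the kernel of the linearization at this point, and put $\dot W=\dot U-\dot V$ and $y=U_*(\dot U+\dot V)$. Then
\[
\dot W\in E,\qquad \Pi\{(b_1+\gamma c_2)U_*\dot W+\kappa y\}=0,\qquad -\Delta(\dot U+y)=m\dot U.
\]
As in \eqref{orth}, the last equation gives $\Pi(my)=0$, and hence $\kappa\Pi y=0$. It follows that $\int U_*\dot W^2=0$, that is, $\dot U=\dot V$. Then $z=(1+2U_*)\dot U$ solves $-\Delta z=mz/(1+2U_*)$. Since
\[
\sigma_1\Bigl(\frac m{1+2U_*}\Bigr)>\sigma_1\Bigl(\frac m{1+U_*}\Bigr)=0,
\]
we get $z=0$. By the implicit function theorem, for large $n$ the system \eqref{PS} has exactly one solution in a fixed neighborhood of $(U_*,U_*)$ in $X^2$. This solution is positive, has an invertible linearization, and converges to $(U_*,U_*)$.

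(c) For $\theta\in[0,1]$, replace $(b_2,c_1)$ by $\theta(b_2,c_1)+(1-\theta)(b_1,c_2)$. This replaces $\kappa$ by $\theta\kappa$. Applying $K$, we write the resulting system \eqref{PS} as a fixed point problem for a completely continuous map $\Phi_{n,\theta}:\cP^2\to C^1_0(\Ob)^2$.

Let $\Sigma\subset\cP^2$ consist of the pairs $(P,S)$ given by those positive solutions of \eqref{LS1} which satisfy \eqref{sel} with $\theta\kappa$ in place of $\kappa$, for some $\theta\in[0,1]$. Apply Proposition \ref{cptprop} with $\ep_n=0$ to a sequence in $\Sigma$. Case (b) would give $\psi\in E$ and $J(\psi)=0$, as in part (a). Hence $\Sigma$ is compact. Choose a bounded open set $\mathcal O\supset\Sigma$ whose closure lies in $\cP^2$.

As $n\to\infty$, any sequence of fixed points of $\Phi_{n,\theta_n}$ in $\overline{\mathcal O}$ has a subsequence converging in $X^2$, and the limit lies in $\Sigma$ by \eqref{seln}. So for large $n$ there is no fixed point on $\partial\mathcal O$, and the Leray-Schauder degree $\deg(\mathrm{id}-\Phi_{n,\theta},\mathcal O,0)$ does not depend on $\theta$. For $\theta=0$ the proof of (b) shows that, for large $n$, there is exactly one fixed point in $\mathcal O$ and its linearization is invertible. The degree is therefore $\pm1$, and $\Phi_{n,1}$ has a fixed point in $\mathcal O$.
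\end{proof}

\section{Complete segregation}
\subsection{Differences of solutions}
Let $(U_n,V_n)$ and $(U_n',V_n')$ be distinct positive solutions of \eqref{PS}. For any quantity $A$, we write
\[
\bar A=\frac{A_n+A_n'}2,\qquad \dot A=\frac{A_n-A_n'}{\|U_n-U_n'\|_\infty+\|V_n-V_n'\|_\infty},
\]
and we put $D=1+\bar U+\bar V$. Since $\dot P-\dot U=\dot S-\dot V=\bar V\dot U+\bar U\dot V$, we have
\begin{equation}\label{dotUV}
D\dot U=\bar U\dot W+\dot P,\qquad D\dot V=-\bar V\dot W+\dot S.
\end{equation}

\begin{lem}\label{difflem}
Let $t_n\to\infty$ and $\ep_nt_n\to\tau\in[0,\infty)$. Suppose that both solutions, divided by $t_n$, converge uniformly to $(\psi_+,\psi_-)$, where $\psi$ is a sign-changing solution of \eqref{psieq}. Let $\chi_\pm$ be the indicator functions of $\{\pm\psi>0\}$, and set
\[
h_1=(m_1-2\tau b_1\psi_+)\chi_+,\qquad h_2=(m_2-2\tau\gamma c_2\psi_-)\chi_-.
\]
Then there is $\omega\in X\setminus\{0\}$ with $-\Delta\omega=(h_1+h_2)\omega$ such that, along a subsequence,
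\[
\dot W\to\omega,\quad \dot P\to K(h_1\omega),\quad \dot S\to-K(h_2\omega)\quad\text{in }C^1(\Ob),
\]
and $(\dot U,\dot V)\to(\chi_+\omega,-\chi_-\omega)$ boundedly a.e.
\end{lem}

\begin{proof}
By \eqref{PS},
\begin{align*}
-\Delta\dot P&=(m_1-2\ep_nb_1\bar U)\dot U-\ep_n\gamma_nc_1(\dot P-\dot U),\\
-\Delta\dot S&=(m_2-2\ep_n\gamma_nc_2\bar V)\dot V-\ep_nb_2(\dot P-\dot U).
\end{align*}
The right-hand sides are bounded, as $|\dot P-\dot U|\le Ct_n$. So $\dot P$ and $\dot S$ converge in $C^1(\Ob)$ along a subsequence, and the last terms tend to zero. Let $\omega$ be the limit of $\dot W=\dot P-\dot S$. Since $\psi\ne0$ a.e., \eqref{dotUV} gives the limits of $\dot U$ and $\dot V$. The equations then identify the limits of $\dot P$ and $\dot S$, and yield the equation for $\omega$. If $\omega=0$, then $\dot U,\dot V\to0$ uniformly by \eqref{dotUV}, contrary to $\|\dot U\|_\infty+\|\dot V\|_\infty=1$.
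\end{proof}

\subsection{Perturbation of nondegenerate limits}
\begin{proof}[Proof of Theorem \ref{convthm}]
For \eqref{LS1}, apply the implicit function theorem to \eqref{PS} at the parameter value $(0,\gamma)$.

Write \eqref{LS2} as $-\Delta w=F(w)$, and let $w$ be a nondegenerate sign-changing solution. Then $L_w=-\Delta-F'(w):X\to L^p(\Omega)$ is invertible. Uniqueness follows from Lemma \ref{difflem} with $t_n=\beta_n$, because $h_1+h_2=F'(w)$.

To prove existence, put $\mathcal N(\eta)=F(w+\eta)-F(w)-F'(w)\eta$. For $\|\eta\|_\infty\le r\le1$ we have
\[
\|\mathcal N(\eta)\|_p\le C\bigl(r+|\{|w|\le r\}|^{1/p}\bigr)\|\eta\|_\infty.
\]
Since $\{w=0\}$ is a null set, we can fix $r$ so that
\begin{equation}\label{half}
\|L_w^{-1}\mathcal N(\eta)\|_\infty\le\tfrac12\|\eta\|_\infty\quad\text{if }\|\eta\|_\infty\le r.
\end{equation}
Consider the set of $(\eta,z)\in C(\Ob)^2$ with $\|\eta\|_\infty\le r$ and $\|z\|_\infty\le M$. Define $(U,V)$ by \eqref{inv} with $(W,P)=\beta_n(w+\eta,z)$, and map $(\eta,z)$ to
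\begin{align*}
\tilde\eta&=L_w^{-1}\bigl[\ep_n(m_1U-m_2V-\ep_nQ)-F(w)-F'(w)\eta\bigr],\\
\tilde z&=K\bigl[\ep_nU\{m_1-\ep_n(b_1U+\gamma_nc_1V)\}\bigr].
\end{align*}
This map is continuous and compact. As $\ep_nR\le\sqrt{M\ep_n}$, we have, uniformly on the set,
\[
\tilde\eta=L_w^{-1}\mathcal N(\eta)+o(1),\qquad \tilde z=KF((w+\eta)_+)+o(1)\quad\text{in }X.
\]
If $M$ is fixed large enough, the set is therefore invariant for large $n$. Schauder's theorem gives fixed points $(\eta_n,z_n)$.

By \eqref{half}, $\eta_n\to0$ uniformly, and hence in $X$. It follows that $\ep_nP_n=z_n\to KF(w_+)$ and $\ep_nS_n=z_n-w-\eta_n\to KF(w_+)-w$ in $X$. Both limits lie in $\cP$ by Lemma \ref{zetalem}. So $P_n,S_n>0$ in $\Omega$ for large $n$. The fixed point equations are then \eqref{Weq} and the first equation of \eqref{PS}. Thus we have positive solutions satisfying (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{countcor}]
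It suffices to count the solutions for large $n$ along an arbitrary sequence \eqref{ab}. We first recall the shooting argument for \eqref{LS2} (cf.\ \cite[Lemma 2.4]{IKS}), so as to include $\gamma=0$.

A solution with $w(0)=0$ and $|w'(0)|=k>0$ has $|w'|=k$ at all its zeros. A nodal interval has length
\[
T_b(k)=2\int_0^1\frac{ds}{\sqrt{\lambda(1-s^2)-\frac23bM(1-s^3)}},\qquad k^2=\lambda M^2-\tfrac23bM^3,
\]
where $M>0$, $bM<\lambda$, and $b=b_1$ or $b=\gamma c_2$ according as $w$ is positive or negative there. We have $T_0\equiv\pi/\sqrt\lambda$. If $b>0$, then $T_b'>0$ and $T_b$ has range $(\pi/\sqrt\lambda,\infty)$. Hence, for $i\ge2$ and either sign of $w'(0)$, the $i$-th positive zero $x_i(k)$ satisfies $x_i'>0$ and has range $(i\pi/\sqrt\lambda,\infty)$. The equation $x_i(k)=\ell$ thus has one root if $i\le j$ and none otherwise. At a root, $\partial_kw(\ell)=-w'(\ell)x_i'(k)\ne0$. So \eqref{LS2} has exactly $2j-2$ sign-changing solutions, and all are nondegenerate.

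Theorems \ref{eqthm}(b) and \ref{convthm} now give $2j-1$ distinct positive solutions for large $n$. By Theorems \ref{trithm} and \ref{eqthm}, a sequence of further solutions would have a subsequence converging to one of the same $2j-1$ limits. This contradicts uniqueness.
\end{proof}

\section{Small segregation}
In this section $\phi$ is a nondegenerate sign-changing solution of \eqref{LS3}, and we write $I=I(\phi)$ and $J=J(\phi)$. We introduce
\[
G=\chi_+V+\chi_-U,
\]
the rescaled density of the species that is outside its own territory. Equation \eqref{Weq} is equivalent to
\begin{equation}\label{LW}
LW=f,\qquad f:=(m_1-m_2)G-\ep_nQ.
\end{equation}
Suppose that $W=t(\phi+\eta)$ with $t>0$, and let $R=\min\{U,V\}$. Almost everywhere, $G=R$ unless $W\phi<0$. Where $W\phi<0$, we have $G=R+|W|$, $|W|\le t|\eta|$ and $|\phi|\le|\eta|$. Therefore
\begin{equation}\label{GR}
0\le G-R\le t|\eta|\,\chi_{\{|\phi|\le|\eta|\}}\quad\text{a.e.}
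\end{equation}
We shall also use the H\"older and Sobolev inequalities in the form
\begin{equation}\label{HS}
\|a\xi\|_2\le C\|a\|_p\|\xi\|_{H^1}.
\end{equation}

\subsection{Expansion of the solvability condition}
\begin{lem}\label{explem}
Let $t_n\to\infty$ and $\ep_nt_n\to0$. Let $U_n,V_n\ge0$ be continuous functions with $U_n-V_n=W_n=t_n(\phi+\eta_n)$, where $\eta_n\in X$ and $\int\eta_n\phi=0$. Suppose that $\eta_n\to0$ and $U_nV_n/t_n\to\zeta$ uniformly, and that $LW_n=f_n-\mu_n\phi$ for some $\mu_n\in\R$. Then
\begin{equation}\label{exp}
\mu_n\|\phi\|_2^2=I-\ep_nt_n^2J+o(1+\ep_nt_n^2).
\end{equation}
If $\ep_nt_n^2$ is bounded, then also
\begin{equation}\label{fine}
\|G_n\|_2+t_n\|\eta_n\|_2=o(\sqrt{t_n}),\qquad G_n|\phi|\to\zeta\ \text{ in }L^1(\Omega).
\end{equation}
\end{lem}

\begin{proof}
We omit the index $n$. By assumption,
\[
\frac{R^2}t+R|\phi+\eta|=\frac{UV}t\to\zeta\quad\text{uniformly}.
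\]
Both terms on the left are thus uniformly bounded, and $R$ stays bounded at each point where $\phi\ne0$. By dominated convergence,
\begin{equation}\label{Rest}
\|R\|_2=o(\sqrt t),\qquad R|\phi+\eta|\to\zeta\ \text{ in }L^1(\Omega).
\end{equation}
Testing the equation with $\phi$ gives $\mu\|\phi\|_2^2=\int f\phi$. Nondegeneracy and the bound $|Q|\le Ct^2$ then imply
\[
t\|\eta\|_{H^1}\le C\|f\|_2\le C(\|G\|_2+\ep t^2).
\]
The measure of $\{|\phi|\le|\eta|\}$ tends to zero, so $\|G\|_2\le\|R\|_2+o(1)\,t\|\eta\|_{H^1}$ by \eqref{GR} and \eqref{HS}. Hence
\[
\|G\|_2+t\|\eta\|_{H^1}=o(\sqrt t)+O(\ep t^2).
\]
Using \eqref{GR} again, and $\ep t\to0$, we obtain
\[
\bigl\|G|\phi|-R|\phi+\eta|\bigr\|_1\le t\|\eta\|_2^2+\|R\|_2\|\eta\|_2=o(1)+O(\ep^2t^3)=o(1+\ep t^2).
\]
Together with \eqref{Rest}, this proves \eqref{fine} and shows that
\[
\int(m_1-m_2)G\phi=I+o(1+\ep t^2).
\]
Finally, $Q/t^2\to b_1\phi_+^2-\gamma c_2\phi_-^2$ uniformly, so $\int Q\phi=t^2(J+o(1))$. This gives \eqref{exp}.
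\end{proof}

\begin{proof}[Proof of Theorem \ref{smallthm}{\rm(a)}]
Replacing $t_n$ by $\int W_n\phi/\|\phi\|_2^2=t_n(1+o(1))$, we can write $W_n=t_n(\phi+\eta_n)$ as in Lemma \ref{explem}. By \eqref{PS},
\begin{equation}\label{Plim}
P_n/t_n\to K(m_1\phi_+)=\phi_++\zeta\quad\text{in }X.
\end{equation}
So $U_nV_n/t_n=(P_n-U_n)/t_n\to\zeta$ uniformly. Now \eqref{exp} with $\mu_n=0$ yields $\ep_nt_n^2\to I/J$.
\end{proof}

\subsection{Existence and uniqueness}
\begin{proof}[Proof of Theorem \ref{smallthm}{\rm(b)}]
{\it Existence.} Set $t_n^*=\sqrt{\beta_nI/J}$. Let $\mathcal M_n$ be the closed convex set of all $(\eta,z,t)\in C(\Ob)^2\times\R$ with
\[
\|\eta\|_\infty\le r,\qquad \int\eta\phi=0,\qquad \|z\|_\infty\le M,\qquad t\in[t_n^*/2,2t_n^*],
\]
where $r\le1$ and $M$ will be chosen below. For such a triple, define $(U,V)$ by \eqref{inv} with $(W,P)=t(\phi+\eta,z)$. Define $f$ by \eqref{LW}, and put $\mu=\int f\phi/\|\phi\|_2^2$. We set
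\[
\tilde\eta=t^{-1}L^{-1}(f-\mu\phi),\qquad \tilde z=t^{-1}K\bigl[U\{m_1-\ep_n(b_1U+\gamma_nc_1V)\}\bigr],
\]
where $L^{-1}$ is the inverse on functions orthogonal to $\phi$. Let $\tilde t$ be the point of $[t_n^*/2,2t_n^*]$ nearest to $t+\mu$. The map $(\eta,z,t)\mapsto(\tilde\eta,\tilde z,\tilde t)$ is continuous and compact. Since $R\le\sqrt{Mt}$ and $\ep_nt\to0$, \eqref{GR} gives, uniformly on $\mathcal M_n$,
\[
\|\tilde\eta\|_X\le C|\{|\phi|\le r\}|^{1/p}\|\eta\|_\infty+o(1),\qquad \|\tilde z-K(m_1(\phi+\eta)_+)\|_X=o(1).
\]
Fix $r$ so small that $\|\tilde\eta\|_\infty\le\frac12\|\eta\|_\infty+o(1)$, and fix $M>(\|\phi\|_\infty+1)\|Km_1\|_\infty$. For large $n$, Schauder's theorem gives a fixed point $(\eta_n,z_n,t_n)\in\mathcal M_n$.

The same estimates show that $\eta_n\to0$ in $X$. Hence $P_n/t_n\to\phi_++\zeta$ and $S_n/t_n\to\phi_-+\zeta$ in $X$. By Lemma \ref{zetalem}, $P_n$ and $S_n$ are positive for large $n$. Thus $U_n,V_n>0$, $P_n=(1+V_n)U_n$, and $U_nV_n/t_n\to\zeta$ uniformly. Lemma \ref{explem} now gives
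\[
\mu_n\|\phi\|_2^2=I\,\{1-(t_n/t_n^*)^2\}+o(1).
\]
If $\mu_n>0$, the fixed point property forces $t_n=2t_n^*$, and the right-hand side is negative for large $n$. If $\mu_n<0$, it forces $t_n=t_n^*/2$, and the right-hand side is positive. So $\mu_n=0$ for large $n$, and $t_n/t_n^*\to1$. Then $(U_n,V_n)$ solves \eqref{PS} and has the stated asymptotics.

{\it Uniqueness.} Suppose that, along a subsequence, there are two distinct solutions satisfying (iii) with profile $\phi$. By the proof of (a), both have amplitude $t_n^*(1+o(1))$ and both satisfy \eqref{fine}. We use the notation of Section 5.1 and omit the index $n$. Averaging \eqref{fine}, we can write $\bar W=t\phi+e$, where
\begin{equation}\label{avg}
\ep t^2\to I/J,\qquad \|\bar G\|_2+\|e\|_2=o(\sqrt t),\qquad \bar G|\phi|\to\zeta\ \text{ in }L^1(\Omega).
\end{equation}
In particular,
\begin{equation}\label{tphi}
t|\phi|\le D+|e|.
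\end{equation}
In Lemma \ref{difflem} we have $\tau=0$, so $\omega$ is a nonzero multiple of $\phi$. Multiplying all dotted quantities by a constant, we may assume that $\omega=\phi$. Then $\dot P\to\phi_++\zeta$ and $\dot S\to\phi_-+\zeta$ in $C^1(\Ob)$, and $\dot Q/t\to2(b_1\phi_+^2-\gamma c_2\phi_-^2)$ boundedly a.e. Write $\dot W=c\phi+\xi$ with $\int\xi\phi=0$, so that $c\to1$. From \eqref{LW} and \eqref{dotUV},
\begin{gather}
L\xi=(m_1-m_2)\dot G-\ep\dot Q,\label{Lxi}\\
D\dot G=-c\bar G|\phi|-\bar G\xi\sgn\phi+\chi_+\dot S+\chi_-\dot P.\label{DG}
\end{gather}
Testing \eqref{Lxi} with $t\phi$ gives
\begin{equation}\label{2I}
t\int(m_1-m_2)\dot G\phi\to2I>0.
\end{equation}
We shall show that the left-hand side tends to zero.

We first estimate the terms of \eqref{DG} divided by $D$. By \eqref{tphi} and $\bar G\le D$, we have $\bar G|\phi|/D\le(\bar G+|e|)/t$, which is $o(t^{-1/2})$ in $L^2(\Omega)$. Next, $\bar G/D\to0$ boundedly a.e., so $\|\bar G\xi/D\|_2=o(1)\|\xi\|_{H^1}$ by \eqref{HS}. For the last two terms, let $d$ be the distance to $\partial\Omega$. By \eqref{Plim} and Lemma \ref{zetalem}, $4D^2\ge P\ge C^{-1}td$, while $|\dot P|+|\dot S|\le Cd$. Hence $(|\dot P|+|\dot S|)/D\le Ct^{-1/2}$. Altogether,
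\[
\|\dot G\|_2\le Ct^{-1/2}+o(1)\|\xi\|_{H^1}.
\]
On the other hand, $\|\xi\|_{H^1}\le C(\|\dot G\|_2+t^{-1})$ by \eqref{Lxi}. Therefore $\|\dot G\|_2+\|\xi\|_2=O(t^{-1/2})$.

Now $\|\bar G\xi\|_1\to0$ by \eqref{avg}. Moreover, $c\bar G|\phi|$ and $\chi_+\dot S+\chi_-\dot P$ both tend to $\zeta$ in $L^1(\Omega)$. So \eqref{DG} gives $\|D\dot G\|_1\to0$, and by \eqref{tphi},
\[
t\|\dot G\phi\|_1\le\|D\dot G\|_1+\|e\|_2\|\dot G\|_2\to0.
\]
This contradicts \eqref{2I}.
\end{proof}

\section{Constant coefficients}
The case $m_1=m_2$ of Theorem \ref{constthm} follows from Lemma \ref{aprlem} and Theorem \ref{eqthm}. By Theorem \ref{smallthm}, the two propositions below prove the rest.

\subsection{One dimension}
\begin{prop}
If $N=1$ and $m_1\ne m_2$ are positive constants, then $I(\phi)<0$ for every sign-changing solution of \eqref{LS3}.
\end{prop}

\begin{proof}
The nodal intervals of $\phi$ alternate in sign. The positive ones have length $\pi/\sqrt{m_1}$, and the negative ones have length $\pi/\sqrt{m_2}$. By Lemma \ref{zetalem}, $\zeta$ is affine on each of them and positive in $\Omega$, and it vanishes on $\partial\Omega$. Integrating over each nodal interval, we obtain
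\[
I(\phi)=\frac\pi2(m_1-m_2)\Bigl(\frac1{\sqrt{m_1}}-\frac1{\sqrt{m_2}}\Bigr)\sum_{x\in\Omega,\ \phi(x)=0}\zeta(x)<0.\qedhere
\]
\end{proof}

\subsection{Higher dimensions}
Let $\lambda_1(O)$ denote the first Dirichlet eigenvalue of $-\Delta$ in an open set $O$. We use the following result of Conti, Terracini and Verzini \cite[Theorem 1.2]{CTV} on the first Fu\v{c}\'{\i}k curve. For $\Lambda>0$, let
\begin{equation}\label{ctv}
c=\inf\max\{\lambda_1(O_1),\lambda_1(O_2)/\Lambda\},
\end{equation}
where the infimum is over pairs of disjoint connected open subsets of $\Omega$. Then $-\Delta\phi=c\phi_+-\Lambda c\phi_-$ has a sign-changing solution.

\begin{prop}
If $N\ge2$ and $m_1\ne m_2$ are positive constants, there is a bounded smooth domain in which \eqref{LS3} has a nondegenerate sign-changing solution with $I(\phi)>0$.
\end{prop}

\begin{proof}
The substitution $(m_1,m_2,\phi)\mapsto(m_2,m_1,-\phi)$ preserves $L$, $\zeta$ and $I$. So we may assume $\Lambda:=m_2/m_1>1$. By dilation, it suffices to treat the pair $(c,\Lambda c)$ for one value $c>0$.

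{\it Step 1: the domains.} Let $B_2$ be a ball with $\lambda_1(B_2)=1$. Let $\nu>1$ be its second Dirichlet eigenvalue, and $K_2$ the inverse of $-\Delta$ in $B_2$. For $a>1$, consider the functions
\begin{equation}\label{class}
\varphi\in H^1_0(B_2)\quad\text{with}\quad\varphi\ge0,\quad\|\varphi\|_2=1,\quad\|\nabla\varphi\|_2^2\le a.
\end{equation}
As $a\searrow1$, their $L^2$ distance from the positive normalized eigenfunction tends to zero uniformly. So the measure of $A=\{x\in B_2:\varphi(x)=0\}$ and the $C^1$ norm of $K_2\chi_A$ also tend to zero uniformly. By the Hopf lemma, we can fix $a\in(1,\min\{\Lambda,\nu\})$ such that
\begin{equation}\label{star}
K_2(1-2\chi_A)\ge\tfrac12K_21\quad\text{for every $\varphi$ as in \eqref{class}}.
\end{equation}
Let $B_1$ be a ball with $\lambda_1(B_1)=a/\Lambda<1$ and $\overline{B_1}\cap\overline{B_2}=\emptyset$, and set $B=B_1\cup B_2$. Since $N\ge2$, we can join the balls by thin tubes. This gives uniformly bounded smooth domains $\Omega_k\supset B$ with $|\Omega_k\setminus B|\to0$.

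We extend all functions by zero. Any sequence $z_k\in H^1_0(\Omega_k)$ with bounded norms has a subsequence converging weakly in $H^1(\R^N)$, strongly in $L^2$ and a.e. The limit vanishes a.e.\ outside $B$, so it lies in $H^1_0(B)$. Limits below are taken in this sense, along subsequences.

{\it Step 2: the profiles.} Let $c_k$ and $\phi_k$ be given by \eqref{ctv} in $\Omega_k$, with $\|(\phi_k)_-\|_2=1$. The choice $O_i=B_i$ shows that $c_k\le a/\Lambda$. The Rayleigh quotients of $(\phi_k)_+$ and $(\phi_k)_-$ are $c_k$ and $\Lambda c_k$. Now $a/\Lambda$ is the least eigenvalue of $B$, and it is simple. Hence $c_k\to a/\Lambda$, and $(\phi_k)_+/\|(\phi_k)_+\|_2$ converges to the positive eigenfunction of $B_1$. In particular, $\sgn\phi_k\to1$ a.e.\ in $B_1$. It follows that $(\phi_k)_-$ converges to a function $\varphi$ which vanishes in $B_1$ and satisfies \eqref{class}. Also $\sgn\phi_k\to-1$ a.e.\ in $B_2\setminus A$.

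{\it Step 3: the sign of $I$.} Let $\zeta_k$ correspond to $\phi_k$. The function $\zeta_k+(\phi_k)_-\in H^1_0(\Omega_k)$ solves $-\Delta z=\Lambda c_k(\phi_k)_-$. Testing with elements of $H^1_0(B)$, we see that $\zeta_k$ converges to $\zeta_0=aK_2\varphi-\varphi\in H^1_0(B_2)$. By Lemma \ref{zetalem}, $\zeta_0$ is nonnegative and weakly superharmonic in $B_2$. It is not zero, because $a$ is not an eigenvalue of $B_2$. Superharmonicity and \eqref{star} give
\[
\int_{B_2}\zeta_0(1-2\chi_A)=\int_{B_2}\nabla\zeta_0\cdot\nabla K_2(1-2\chi_A)\ge\frac12\int_{B_2}\nabla\zeta_0\cdot\nabla K_21=\frac12\int_{B_2}\zeta_0>0.
\]
Therefore
\[
\limsup_{k\to\infty}\int_{\Omega_k}\zeta_k\sgn\phi_k\le-\int_{B_2}\zeta_0(1-2\chi_A)<0.
\]
Since $c_k-\Lambda c_k<0$, we conclude that $I(\phi_k)>0$ for large $k$.

{\it Step 4: nondegeneracy.} Write the operator $L$ for $\phi_k$ as $-\Delta-h_k$. Then $0\le h_k\le a$, and $h_k\to a/\Lambda$ a.e.\ in $B_1$. Its first eigenvalue is negative, since $\phi_k$ changes sign. Suppose that its kernel has dimension at least two for infinitely many $k$. Then its quadratic form is nonpositive on a three-dimensional space. In that space, choose $\xi_k$ with $\|\xi_k\|_2=1$ orthogonal to the first eigenfunctions of $B_1$ and $B_2$. The limit $\xi\in H^1_0(B)$ satisfies $\|\xi\|_2=1$ and
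\[
\frac{\nu a}\Lambda\int_{B_1}\xi^2+\nu\int_{B_2}\xi^2\le\int_B|\nabla\xi|^2\le\frac a\Lambda\int_{B_1}\xi^2+a\int_{B_2}\xi^2.
\]
This is impossible, as $\nu>a>1$. So $\Omega_k$ has the required properties for some large $k$.
\end{proof}

\begin{rem}
Small segregation also occurs in convex domains. Let $\Omega=\{|x|<5\}\subset\R^3$, $m_1=\pi^2/9$ and $m_2=\pi^2/4$. With $r=|x|$, a solution of \eqref{LS3} is given by $r\phi=3\sin(\pi r/3)$ for $r\le3$ and $r\phi=-2\sin(\pi(r-3)/2)$ for $r\ge3$. By Lemma \ref{zetalem}, up to a positive factor, $\zeta=1$ for $r\le3$ and $\zeta=3(5-r)/(2r)$ for $r\ge3$. Then $\int_0^5\zeta\,(\sgn\phi)\,r^2dr=9-11<0$, so $I(\phi)>0$. The existence proof of Section 6.2 applies without change in the class of radial functions, in which $\Ker L=\R\phi$.
\end{rem}

\section{Degenerate profiles}
We construct weights for which nondegenerate solutions of \eqref{LS2} accumulate at zero, and then apply Theorem \ref{convthm}.

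Let $\Omega$ be the unit ball, $N\ge2$, and let $\lambda$ be its second Dirichlet eigenvalue. The eigenspace $E$ consists of the functions $\phi_e(x)=q(|x|)\,e\cdot x$ with $e\in\R^N$, where $q>0$ on $[0,1)$. Let $\Pi$ be the orthogonal projection onto $E$. The function $H(s)=b_1s_+^2-\gamma c_2s_-^2$ is of class $C^1$, with $H'\ge0$ and $sH'(s)=2H(s)$.

\begin{lem}\label{bumplem}
For any $e\ne0$ and any nonempty open set $O\subset\Omega$, there is $g\in C_c^\infty(O)$ with the following property. For small $\delta>0$, the equation $-\Delta w=(\lambda+\delta g)w-H(w)$ has a nondegenerate solution $w_\delta$, and $w_\delta/\delta\to\phi_e$ in $X$ as $\delta\to0$.
\end{lem}

\begin{proof}
The functions $q^2x_ix_j$, $i\le j$, are linearly independent on $O$. So we can choose $g$ with $\int g\xi\xi'=\frac12\int H'(\phi_e)\xi\xi'$ for all $\xi,\xi'\in E$. As in \eqref{desing}, the equation for $y=w/\delta$ is transformed by an isomorphism into
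\[
-\Delta y-\lambda y=\{\Pi+\delta(1-\Pi)\}(gy-H(y)).
\]
At $\delta=0$ this has the solution $y=\phi_e$, by the choice of $g$. An element $\xi$ of the kernel of the linearization lies in $E$ and satisfies
\[
0=\int(g-H'(\phi_e))\xi^2=-\frac12\int H'(\phi_e)\xi^2.
\]
Hence $\xi$ vanishes on $\{\phi_e>0\}$, and so $\xi=0$. The implicit function theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degthm}]
We first note that a nondegenerate sign-changing solution $w$ of \eqref{LS2} persists when $m_1$ is replaced by $m_1+h$ with $\|h\|_\infty$ small. Indeed, by \eqref{half} and Schauder's theorem, $\eta\mapsto L_w^{-1}[\mathcal N(\eta)+h(w+\eta)_+]$ has a fixed point with $\|\eta\|_\infty\le C\|h\|_\infty$. The new solution $w+\eta$ is nondegenerate, because the potential of its linearization is close to $F'(w)$ in $L^p(\Omega)$.

We take $m_2=\lambda$ and $m_1=\lambda+h$, with $h$ constructed as follows. Fix a unit vector $e$, and set $\phi=\phi_e$, $\Omega_-=\{\phi<0\}$ and $\zeta=K(\lambda\phi_+)-\phi_+$. Choose a nontrivial $h_0\ge0$ in $C_c^\infty(\Omega_-)$. Choose $r_0\in(0,1)$ so that $\|h-h_0\|_\infty\le r_0$ implies $\lambda+h>0$ and $\int h\zeta>0$.

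Suppose that $h_{k-1}\in C_c^\infty(\Omega_-)$ and $r_0,\dots,r_{k-1}$ are given. Take a unit vector $e_k\ne e$ so close to $e$ that $\|\phi_{e_k}-\phi\|_\infty<1/k$ and $\phi_{e_k}<0$ on $\supp h_{k-1}$. Let $g_k$ be given by Lemma \ref{bumplem} for $e_k$ and $O=\{\phi_{e_k}>0\}\cap\Omega_-$. Choose $\delta_k\in(0,1/k)$ so small that
\[
\|\delta_kg_k\|_{C^k}\le2^{-k}\min_{i<k}r_i,\qquad \|w_{\delta_k}/\delta_k-\phi\|_\infty<1/k,
\]
and that $w_{\delta_k}$ is positive on $\supp g_k$ and negative on $\supp h_{k-1}$. Put $h_k=h_{k-1}+\delta_kg_k$. Then $w_{\delta_k}$ is a nondegenerate sign-changing solution of \eqref{LS2} for $h=h_k$. By persistence, there is $r_k>0$ such that, whenever $\|h-h_k\|_\infty\le r_k$, equation \eqref{LS2} has a nondegenerate sign-changing solution $w_k$ with $\|w_k/\delta_k-\phi\|_\infty<1/k$.

The limit $h=\lim h_k$ is smooth and vanishes outside $\Omega_-$, and $\|h-h_k\|_\infty\le r_k$ for all $k\ge0$. Thus $\phi$ solves \eqref{LS3}, $I(\phi)=-\int h\zeta<0$, and all the solutions $w_k$ exist. By Theorem \ref{convthm}, for each $k$ there is $n_k$ such that, for $n\ge n_k$, problem \eqref{SKT} has a positive solution with
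\[
\|u-(w_k)_+\|_\infty+\|v/\gamma_n-(w_k)_-\|_\infty\le\delta_k/k.
\]
For large $n$, let $k(n)$ be the largest $k\le n$ with $n\ge n_k$ and $\delta_k\ge\rho_n+\beta_n^{-1/2}$. Then $k(n)\to\infty$. The corresponding solutions satisfy (iii) with profile $\phi$ and $t_n=\beta_n\delta_{k(n)}\ge\beta_n\rho_n$.
\end{proof}

\end{document}
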